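\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\Do}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\pf}{\noindent{\em Proof:} }
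\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{A criterion for the displacement rigidity of Levi flat hypersurfaces --
Disc bundles over arbitrary compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\noindent\sffamily\bfseries\large Abstract}\\
Diederich and Ohsawa asked whether the boundary of a disc bundle over a compact
complex manifold is always rigid as a Levi flat hypersurface. We determine exactly
when it is. Rigidity holds, even under $\C^1$ displacements, whenever the monodromy
has no fixed point on the circle. The remaining cases are decided by a
cohomological condition, which can fail.
\end{abstract}

\section*{Introduction}

Boundaries of disc bundles are among the basic examples of compact Levi flat
hypersurfaces. Let $M$ be a compact connected complex manifold and let
$\rho:\pi_1(M)\to\Aut\D$ be a homomorphism with image $\Gamma$. It defines a disc
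bundle $D=D_\rho$ inside a $\PP^1$-bundle $P=P_\rho$ over $M$. For a Riemann surface
$M=C$ of genus $\ge2$, Diederich and Ohsawa \cite{DO} obtained the rigidity of
$\del D$ in $P$ when $\Gamma$ uniformizes $C$ or $\overline C$, and stated it also for
abelian $\Gamma$. They suggested that it might hold for all $M$ and $\rho$. An
infinitesimal deformation theory was developed later by de Bartolomeis and Iordan
\cite{BI}, but we know of no answer to this question, even over Riemann surfaces.

The main difficulty is to show that flat structures with real monodromy on a fixed
holomorphic bundle cannot move. For the bundles underlying projective structures
this goes back to Faltings \cite{Fa}. His result has been extended to pairs of Riemann
surfaces by Baba \cite{Ba}, to opers of higher rank by Dimakis and Wentworth
\cite{DW}, and to Fuchsian equations by Tan \cite{Ta}. We need it for every bundle of
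rank two.

\begin{prop}[Consequence of Proposition \ref{finite}]
Let $E$ be a holomorphic vector bundle of rank two over a compact Riemann surface
of genus $\ge2$. The irreducible $\SL(2,\R)$-representations whose flat bundle is
holomorphically isomorphic to $E$ form a discrete subset of the $\SL(2,\Cp)$
character variety.
\end{prop}

This leads to a complete answer. To state it, suppose that $\Gamma$ fixes a point
$p\in\del\D$. Identify $\D$ with the upper half plane so that $p=\infty$. Then
\begin{equation}\label{affine}
\rho(\gamma)\zeta=\chi(\gamma)\zeta+b(\gamma),\qquad \chi(\gamma)>0,\quad b(\gamma)\in\R .
\end{equation}
The character $\chi$ defines a real local system $\R_\chi$ and a holomorphic line
bundle $L_\chi$. We write $b$ also for the class of the cocycle $b$ in
$H^1(M,\R_\chi)$, and $j:H^1(M,\R_\chi)\to H^1(M,\mathcal O(L_\chi))$ for the natural map.

\begin{thm}\label{main}
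For a disc bundle $D$ over a compact connected complex manifold the following are
equivalent:
\begin{enumerate}
\item $\del D$ is rigid in $P$.
\item $\del D$ is $\C^1$-rigid in $P$.
\item At every fixed point of $\Gamma$ on $\del\D$ one has
$j^{-1}\big(\Cp\, j(b)\big)=\R\, b$.
\end{enumerate}
If these hold and $\Gamma$ is infinite, every $\C^1$ small displacement of $\del D$ is
the image of $\del D$ under a holomorphic bundle automorphism of $P$.
\end{thm}
(The notions of rigidity are recalled in \S 1.)

\begin{cor}\label{cor}
a) If $\Gamma$ has no fixed point on $\del\D$, in particular if $\Gamma$ is
non-elementary, then $\del D$ is rigid.\\
b) If $M$ is K\"ahler and $\Gamma$ is a nontrivial parabolic group, then $\del D$ is not
rigid.\\
c) Over a Riemann surface of genus $\ge2$, the equation in 3) is equivalent to
$\ker j=\R b$. It fails for some bundles with cyclic hyperbolic $\Gamma$.
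\end{cor}

So the suggestion of \cite{DO} is correct, without any K\"ahler or discreteness
assumption, except for certain affine groups. Parts b) and c) also show that the
abelian case of the theorem in \cite{DO}, which is valid for elliptic groups, has to
be corrected for parabolic and hyperbolic ones (see Remark \ref{example}).

In \S 1 we show that every small displacement comes from a flat connection on $P$.
In \S 2 we prove the Proposition by means of harmonic maps, $L^2$ extension and
Donaldson's functional. In \S 3 we pass to arbitrary $M$ by algebraic reduction, and
\S 4 concludes the proof.

\section{Levi flat circle bundles -- definitions and structure}

A real hypersurface of class $\C^1$ is called Levi flat if it carries a continuous
foliation by complex hypersurfaces. Isomorphisms of bundles always cover the
identity of the base.

\begin{defn}
A displacement of $\del D$ is a Levi flat hypersurface which is a section of a fixed
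tubular neighborhood of $\del D$. Following \cite{DO}, $\del D$ is rigid if all
real analytic displacements which are sufficiently small in $\C^2$ are CR isomorphic
to $\del D$. It is $\C^1$-rigid if this holds for all $\C^1$ displacements which are
sufficiently small in $\C^1$.
\end{defn}

The next proposition replaces the extension of foliations used in \cite{DO}. Its
proof starts with a regularity argument of the kind given by Barrett and Forn\ae ss
\cite{BF}. It then uses the infinitesimal cross ratio, on which Langevin and O'Hara
\cite{LO} based their study of conformal knot energies.

\begin{prop}\label{flat}
Let $P\to M$ be a holomorphic $\PP^1$-bundle. Let $S\subset P$ be a compact Levi flat
hypersurface of class $\C^1$ which meets every fiber transversally in a Jordan curve
$S_x$. Then the leaves of $S$ are horizontal for a unique flat holomorphic connection
$\nabla_S$ on $P$. If its monodromy group is infinite, the $S_x$ are circles.
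\end{prop}
\pf The leaves are transverse to the fibers. Over a small ball $U$ around $x_0$, and
in a suitable fiber coordinate, $S$ is therefore the disjoint union of the graphs
of holomorphic functions $f(\cdot,s)$ which depend continuously on $s\in\R/\Z$. We take
$f(x_0,\cdot)$ to be a regular $\C^1$ parametrization. For $s\ne t$ put
$$q(x,s,t)=\log\frac{f(x,s)-f(x,t)}{f(x_0,s)-f(x_0,t)},\qquad q(x_0,s,t)=0 .$$
The directions of short chords of $S_x$ converge locally uniformly to the tangent
direction, so $\im q$ extends continuously to $s=t$. Since $q$ is holomorphic in $x$,
Schwarz's integral formula shows that $q$ does too. Hence $f'=\del f/\del s$ exists,
is continuous and nowhere zero, and is holomorphic in $x$. Let
$$\Omega(x,s,t)=\frac{f'(x,s)f'(x,t)}{(f(x,s)-f(x,t))^2}.$$
The density $\Omega\,ds\,dt$ on $S_x\times S_x$ depends neither on the parametrization
nor on the fiber coordinate, and $\arg\Omega\to0$ at the diagonal, locally uniformly
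in $x$. For $\re\lambda<0$ the integrand of
$$I_\lambda(x)=\iint\max\{0,\re\lambda\Omega(x,s,t)\}\,ds\,dt$$
thus vanishes near the diagonal. So $I_\lambda$ is a continuous plurisubharmonic
function on $M$, hence constant. Equality in the mean value inequality now shows
that $\max\{0,\re\lambda\Omega(\cdot,s,t)\}$ is pluriharmonic for all $s\neq t$. In
particular $\re\lambda\Omega(\cdot,s,t)$ does not change sign.

If $\Omega(\cdot,s,t)$ were not constant, it would be open and take a non-real value
$w$. One of $\lambda=\pm i\overline w$ would then give a contradiction. So $\Omega$ is
independent of $x$. Its integrals over rectangles off the diagonal are logarithms of
cross ratios, and therefore $f(x,\cdot)=g(x)f(x_0,\cdot)$ with a unique holomorphic map
$g:U\to\PSL(2,\Cp)$. These maps define $\nabla_S$.

The monodromy group preserves $S_{x_0}$. If it is infinite and relatively compact, its
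closure contains a circle group of rotations, of which $S_{x_0}$ must be an orbit. If it
is not relatively compact, some sequence in it converges to a constant outside one
point. Since $\arg\Omega$ is invariant and tends to $0$ at the diagonal, it then vanishes
identically, and all cross ratios on $S_{x_0}$ are real. \eop

\begin{rem}\label{unitary}
At most one flat holomorphic connection on $P$ has relatively compact monodromy.
Indeed, given two of them, the identity of $\ad P$ is a holomorphic section of a
unitary flat bundle. Its squared norm is plurisubharmonic, hence constant, and so
the section is parallel.
\end{rem}

The following fact is needed only for affine groups over non-K\"ahler manifolds. (On a
K\"ahler manifold, a nontrivial section of a flat line bundle has no zeros.)

\begin{prop}\label{zeros}
Let $\chi,b$ be as in (\ref{affine}). Let $s\not\equiv0$ and $w$ be holomorphic functions
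on the universal covering $\widetilde M$ with
\begin{equation}\label{sw}
s\circ\gamma=\chi(\gamma)^{-1}s,\qquad w\circ\gamma=w+b(\gamma)\chi(\gamma)^{-1}s
\qquad(\gamma\in\pi_1(M)).
\end{equation}
If $s$ has a zero, then the class $b$ is zero.
\end{prop}
\pf We first show that $ds\wedge dw\equiv0$. Suppose not. The set $\{\im s=0\}$ descends
to a nonempty compact subset of $M$ on which $\im w$ is single valued. Let
$x\in\widetilde M$ be a minimum point of $\im w$ on this set. By the maximum principle,
$w$ is constant on the connected component $\widetilde Y$ of $\{s=s(x)\}$ through $x$. So
$\widetilde Y$ is a union of irreducible components of the invariant proper analytic set
$\{ds\wedge dw=0\}$, and its image $Y\subset M$ is a compact hypersurface. Translates of
$\widetilde Y$ are equal or disjoint. Hence functions invariant under the stabilizer
$G$ of $\widetilde Y$ descend to a neighborhood of $Y$.

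If $s(x)\ne0$, then $\chi=1$ and $b=0$ on $G$, so $s$ and $w$ descend. The level sets of $s$
near $Y$ are compact, so $w$ is locally constant on them, a contradiction. Thus $s=0$ at
every minimum point. Subtracting a constant from $w$, we may assume that
\begin{equation}\label{pos}
w|\widetilde Y=0,\qquad \im w\ge0\ \text{ if } s\in\R,\qquad
\im w>0\ \text{ if } s\in\R\setminus\{0\}.
\end{equation}
On a disc transverse to $\widetilde Y$ at a general point write $s=z^q$. If $w$ has leading
term $cz^p$ with $p\le q$, the numbers $\im(ce^{ikp\pi/q})$, $0\le k<2q$, are nonnegative and
have sum zero. This forces $p=q$ and $c\in\R$. So $w/s$ is holomorphic near $\widetilde Y$ and
real on $\widetilde Y$, hence equal there to a real constant $a$. Then $a=\chi a+b$ on $G$,
and $w_1=w-as$ descends to a neighborhood of $Y$.

Near $Y$ the function $w_1$ vanishes only on $Y$. Indeed, on any other branch of its zero set
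meeting $Y$, $s$ would take nonzero real values, contrary to (\ref{pos}). So the levels
$\{w_1=\eps\}$ near $Y$ are compact. If $\im\eps<0$, then $s$ is nowhere real on such a level.
Hence $\arg s$ is single valued and pluriharmonic there, and $s$ is locally constant. These
levels fill an open set, which is again a contradiction.

Since $ds\wedge dw\equiv0$, the expression $h=w-s\,dw/ds$ is a meromorphic function, and it
descends to $M$. Moreover $dh\wedge ds=0$. Suppose that $h$ is not constant. After resolving its
indeterminacies, $ds/s$ is the pull-back of a meromorphic form on the compact curve in the
Stein factorization of $h$. The residues of this form are nonnegative, and not all zero because
$s$ has a zero. This contradicts the residue theorem. So $h$ is constant, and then $(w-h)/s$ is a
constant $a$. By (\ref{sw}), $b=(1-\chi)\re a$. \eop

\section{Discreteness of real monodromy over Riemann surfaces}

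Let $C$ be a compact Riemann surface of genus $\ge2$ with hyperbolic area form $\omega$. In
this section bundles of rank two have a trivialized determinant, which is respected by
connections, metrics and isomorphisms.

Let $\Lambda$ be a Hermitian holomorphic line bundle of degree $-m<0$ whose curvature $iF_\Lambda$
is a constant multiple of $\omega$. Put $V=\Lambda\oplus\Lambda^{-1}$, with Chern connection
$\nabla^0=\del^0+\db$ and curvature $F^0$. We write connections on $V$ as $\nabla^0+A$, where
$A=A'+A''$ is the decomposition into types $(1,0)$ and $(0,1)$, and we call $A$ flat if
$\nabla^0+A$ is flat. Let $V_A$ be the holomorphic bundle given by $\db_A=\db+A''$, and put
$$\phi=A'+A''^*,\qquad \En(A)=\|\phi\|^2=i\int_C\tr(\phi\wedge\phi^*),\qquad T=2+\En(A).$$
The Chern connection of $V_A$ is $\nabla^0+A-\phi$. For flat $A$ its curvature is therefore
$\Theta_A=-\db_A\phi$. In this case $\hat A=-A^*$ is flat too, and is isomorphic to the complex
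conjugate of the connection $A$.

In parallel frames of a flat $A$, the metric of $V$ becomes an equivariant map $h$ from
$\widetilde C$ to hyperbolic space $\mathbb H^3$. Up to constant factors, $dh$ is $\phi+\phi^*$ and
the energy of $h$ is $\En(A)$. We call $A$ harmonic if it is flat and $h$ is harmonic, that is,
$\db_A\phi=\frac12[\phi^*,\phi]$. Then $\hat A$ is harmonic, with the same energy. By Donaldson
\cite{Do2} and Corlette \cite{Co}, a flat $A$ with irreducible monodromy $\sigma$ becomes harmonic
after a gauge transformation $\exp\xi$ with $\xi$ Hermitian. The resulting energy depends only on
the conjugacy class of $\sigma$ and is denoted by $\En(\sigma)$.

\begin{prop}\label{curv}
There is a constant $c_0$, depending only on $C$, such that all harmonic $A$ satisfy
$$\sup|\phi|^2+\sup|\Theta_A|\le c_0T,\qquad \|\Theta_A\|_{L^1}\le c_0 .$$
\end{prop}
\pf The first bound is the standard consequence of the Bochner inequality
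$\Delta|dh|^2\ge-c|dh|^2$ of Eells and Sampson \cite{ES}. For the second (cf. \cite{Sa}), note that
$|\Theta_A|$ is a constant multiple of $J=|dh(e_1)\wedge dh(e_2)|$, where $e_1,e_2$ is an orthonormal
frame on $C$. Scale the metric of $\widetilde C$ by $\eps$. The graph of $h$ in
$\widetilde C\times\mathbb H^3$ is a harmonic immersion, so its second fundamental form satisfies
$I\!I(e_1,e_1)=-I\!I(e_2,e_2)$. By the Gauss equation, its curvature is at most the ambient sectional
curvature $k_\eps\le0$ of its tangent plane. Gauss--Bonnet gives
$\int_C(-k_\eps)\,d\mathrm{vol}_\eps\le\int_C\omega$. Where $J>0$, the integrand tends to $J\omega$ as
$\eps\to0$. Now apply Fatou's lemma. \eop

Below, $c$ and $N$ denote positive constants which are independent of $A$ and may change from line
to line.

\begin{prop}\label{section}
Fix $m$ sufficiently large. Then for every harmonic $A$ there is a holomorphic map
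$v:\Lambda\to V_A$ with $T^{-N}\le|v|\le T^N$ on $C$.
\end{prop}
\pf Let $f=(1+|\Theta_A|^2)^{1/2}$, let $f_0$ be its mean value, and let $\psi$ be the solution of
$i\del\db\psi=(f-f_0)\omega$ with mean value zero. Split the Green integral for $\psi$ at distance
$1/T$ from the pole. Proposition \ref{curv} then gives $|\psi|\le c\log T$.

With the weight $e^{-\psi}$, the bundle $\Lambda^{-1}\otimes V_A$ has curvature at least
$-iF_\Lambda-f_0\omega$, and $f_0$ is bounded in terms of $C$. We use the Ohsawa--Takegoshi theorem
\cite{OT,Oh} in the following form: there are constants $a,a'$, depending only on $C$, such that in a
Hermitian holomorphic bundle with curvature $\ge a\omega$ every unit vector is the value of a holomorphic
section of $L^2$ norm $\le a'$. For large $m$ it follows that all point evaluations on
$H_A=H^0(\Lambda^{-1}\otimes V_A)$, with the unweighted $L^2$ norm, have right inverses of norm
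$\le T^N$. Also $H^1$ vanishes, so $\dim H_A$ is independent of $A$.

In radial unitary frames on fixed discs, the Chern connection matrices are bounded by $cT$. The interior
$L^2$ and $L^8$ estimates for $\db$ therefore bound the $W^{1,8}$ norm, and hence the H\"older norm of
exponent $3/4$, by $T^N$ on the unit ball of $H_A$.

Choose $v$ uniformly at random in this ball. At a given point, the probability that $|v|<\eps$ is at
most $c(T^N\eps)^4$. Take a $\delta$-net of at most $c\delta^{-2}$ points and put
$\eps=2T^N\delta^{3/4}$. The probability that $|v|<\eps$ somewhere on the net is at most
$cT^{8N}\delta$. This is less than $1$ when $\delta$ is a suitable negative power of $T$. For some $v$
we then have $|v|\ge\eps/2$ everywhere. \eop

Now fix a holomorphic bundle $E$ of rank two which admits a holomorphic connection. A smooth
isomorphism $g:V\to E$ induces a metric on $E$. Let $\Do_E(g)$ be the value of Donaldson's functional
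\cite{Do1} at this metric. Up to a constant, this functional is characterized by its variation: along
a smooth family of holomorphic isomorphisms $g:V_A\to E$ one has
$\dot\Do_E=-2\re i\int\tr(\xi\Theta_A)$, where $\xi=g^{-1}\dot g$. Here $\dot A''=\db_A\xi$. If the $A$ are
flat, integration by parts gives
\begin{equation}\label{var}
\dot\Do_E=2\re i\int_C\tr(\phi\wedge\dot A'').
\end{equation}
Since flatness means $F^0+\del^0A''+\db_AA'=0$, we also get
\begin{equation}\label{var2}
\frac d{dt}\big(\Do_E-\|A''\|^2\big)=2\re i\int_C\tr(A'\wedge\dot A'')
=-2\re i\int_C\tr\big(\xi(F^0+\del^0A'')\big).
\end{equation}
We take $m$ so large that $\Lambda^{-1}\otimes E$ is also globally generated. The central estimate is
the following.

\begin{prop}\label{log}
There is a constant $c$ such that $\Do_E(g)\le c\log T$ for all harmonic $A$ and all holomorphic
isomorphisms $g:V_A\to E$.
\end{prop}
\pf Let $H=H^0(\Lambda^{-1}\otimes E)$ and let $\Sigma\subset H$ be the cone of sections having a zero.
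It is an irreducible algebraic proper subset, being the image of the kernel bundle of the evaluation
map. For $v\in H\setminus\Sigma$, Hodge theory gives a unique smooth isomorphism $g_v:V\to E$ with
$g_v|\Lambda=v$ and
\begin{equation}\label{normal}
g_v^*\db_E=\db+\begin{pmatrix}0&\eta\\0&0\end{pmatrix},\qquad
\eta\ \text{ a harmonic $(0,1)$-form with values in }\Lambda^2 .
\end{equation}
It depends holomorphically on $v$. Put $\kappa(v)=\Do_E(g_v)-\|\eta\|^2$.

\smallskip\noindent{\em Step 1: a formula for $\Do_E$.} Any metric on $E$ is induced by some $g=g_vk$ with
$$k=\begin{pmatrix}e^{-u}&ye^u\\0&e^u\end{pmatrix},\qquad\text{and then}\qquad
A''=\begin{pmatrix}-\db u&\beta\\0&\db u\end{pmatrix},\quad\beta=e^{2u}(\eta+\db y).$$
Here $e^u=|v|$, and $\beta$ is the second fundamental form of $v(\Lambda)$. Pull back a holomorphic
connection of $E$ along the path $(tu,ty)$, $0\le t\le1$. All matrices in the last integral of
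(\ref{var2}) are triangular, and that expression equals $4\int u\,(iF_\Lambda-t\,i\del\db u)$. Since
$\|A''\|^2=2\|\del u\|^2+\|\beta\|^2$, we obtain
\begin{equation}\label{formula}
\Do_E(g)=\kappa(v)+4\int_Cu\,iF_\Lambda+4\|\del u\|^2+\|\beta\|^2 .
\end{equation}

\noindent{\em Step 2: an algebraic model.} Let $B$ be flat with $B''$ of the form (\ref{normal}), and write
$B'=\left(\begin{smallmatrix}a_1&a_2\\a_3&-a_1\end{smallmatrix}\right)$. Flatness reads
$$\db a_3=0,\qquad \db a_1=-F_\Lambda-\eta\wedge a_3,\qquad \db a_2=-\del^0\eta-2a_1\wedge\eta .$$
Solving these equations in turn, we see that all such $B$ lie in a fixed finite dimensional space
$\mathcal V$ of smooth forms, and form an algebraic subset of it. Moreover $a_3\not\equiv0$, because
$\deg\Lambda\ne0$. Let $\mathcal A$ be the affine space of holomorphic connections on $E$, and consider
the holomorphic map
$$\Psi:U=(H\setminus\Sigma)\times\mathcal A\to\mathcal V,\qquad\Psi(v,\nabla)=g_v^*\nabla-\nabla^0 .$$
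A form $B$ as above equals $\Psi(v,\nabla)$ if and only if $w=(\nabla v-a_1v)/a_3$ satisfies
$v\wedge w=1$ and $\nabla w=(a_2+\eta)v-a_1w$ off the zeros of $a_3$. (In that case $(v,w):V\to E$ is
parallel, so it extends across these zeros.) After clearing denominators, these are polynomial equations
in $(v,\nabla,B)$. So $\Psi$ has an algebraic graph and is a regular map. By (\ref{var2}),
\begin{equation}\label{theta}
d\kappa=2\re\Psi^*\theta,
\end{equation}
where $\theta=i\int_C\tr(B'\wedge dB'')$ is a holomorphic $1$-form on $\mathcal V$, with $d$ the
differential on $\mathcal V$.

\smallskip\noindent{\em Step 3: the growth of $\kappa$.} By (\ref{theta}), $\kappa$ is pluriharmonic on
$H\setminus\Sigma$. Formula (\ref{formula}) for a fixed metric shows that $\kappa$ is bounded above on bounded
sets, and that $\kappa(tv)=\kappa(v)+8\pi m\log|t|$. So $\kappa$ extends plurisubharmonically to $H$, and
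$i\del\db\kappa$ is a nonzero closed positive current supported on $\Sigma$. By the support theorem,
$\Sigma$ is a hypersurface $\{R=0\}$ with $R$ an irreducible homogeneous polynomial, and $\kappa-c_1\log|R|$
is pluriharmonic on $H$ for some $c_1>0$. By homogeneity this difference is constant. Hence
$c_1\,dR/R=2\Psi^*\theta$.

Take a smooth projective compactification of $U$ on which $R$ and $\Psi$ extend to morphisms into $\PP^1$ and
into the projective closure of $\mathcal V$. On $\Psi^{-1}(\mathcal V)$ the form $dR/R$ is holomorphic, so $R$
has no pole there. The polar divisor of $R$ is thus bounded by a multiple of the pull-back of the hyperplane
at infinity. This means that $|R|\le c(1+|\Psi|)^N$, or
\begin{equation}\label{kappa}
\kappa(v)\le c\log\big(2+|\Psi(v,\nabla)|\big)\qquad\text{on }U .
\end{equation}

\noindent{\em Step 4: conclusion.} Let $A$ be harmonic. Use $g$ to carry $\nabla^0+A$ to some
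$\nabla\in\mathcal A$, and the section of Proposition \ref{section} to some $v\in H\setminus\Sigma$. After a
unitary gauge transformation we have $g=g_vk$ as in Step 1, with $|u|\le N\log T$. The upper left entry of
$i\Theta_A$ is
$$iF_\Lambda-2i\del\db u+i\beta^*\wedge\beta .$$
Integrating it and using Proposition \ref{curv}, we get $\|\beta\|^2\le c$. It follows that
$\|\del\db u\|_{L^1}\le c$, and so $\|\del u\|^2\le c\log T$. The last three terms of (\ref{formula}) are
therefore at most $c\log T$.

These bounds also give $\|A\|\le\|\phi\|+2\|A''\|\le cT$. The Hodge decomposition
$e^{-2u}\beta=\eta+\db y$ gives $\|y\|_{W^{1,2}}\le T^N$, since $H^0(\Lambda^2)=0$. So $k$ and $k^{-1}$ are
bounded by $T^N$ in $W^{1,2}$ and in $L^4$. Consequently
$$\Psi(v,\nabla)=kAk^{-1}-(\nabla^0k)k^{-1}$$
has $L^1$ norm at most $T^N$. All norms on $\mathcal V$ are equivalent, so (\ref{kappa}) yields
$\kappa(v)\le c\log T$. \eop

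Let $\mathcal R=\mathrm{Hom}(\pi_1(C),\SL(2,\Cp))$, and let $E_\sigma$ be the holomorphic bundle defined by
$\sigma\in\mathcal R$.

\begin{prop}\label{finite}
Let $E,\hat E$ be holomorphic bundles of rank two on $C$ and let $r>0$. Up to conjugation there are only
finitely many irreducible $\sigma\in\mathcal R$ with $E_\sigma\simeq E$, $E_{\overline\sigma}\simeq\hat E$ and
$\En(\sigma)\le r$.
\end{prop}
\pf We may assume that such a $\sigma$ exists, and we choose $m$ large enough for both bundles. Consider a
smooth family of flat $A$ with holomorphic isomorphisms $g:V_A\to E$ and $\hat g:V_{\hat A}\to\hat E$. We have
$\dot\En=2\re i\int\tr(\phi\wedge(\dot A''+\dot A'^*))$, while $\hat\phi=-\phi$ and $\hat A''=-A'^*$. By (\ref{var}),
\begin{equation}\label{action}
\En(A)-\Do_E(g)-\Do_{\hat E}(\hat g)\quad\text{is constant along the family.}
\end{equation}
(This is an identity of Polyakov--Wiegmann type, cf. \cite{PW}.)

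The holomorphic maps $E_\sigma\to E$, and the complex conjugates of the holomorphic maps
$E_{\overline\sigma}\to\hat E$, are the sections of bundles on $C$ and on $\overline C$ which depend
holomorphically on $\sigma$. By Grauert's direct image theory they form linear spaces over $\mathcal R$, given
locally as kernels of holomorphic matrices. Let $\mathcal H\to\mathcal R$ be the fiber product of their
projectivizations. It is a complex space, proper over $\mathcal R$, on which $\SL(2,\Cp)$ acts. Let
$\mathcal H^\circ$ be the part where $\sigma$ is irreducible and both maps have nonzero determinant. Its
complement is analytic.

Let $Z$ be an irreducible component of $\mathcal H$ which meets $\mathcal H^\circ$. Then
$Z^\circ=Z_{\mathrm{reg}}\cap\mathcal H^\circ$ is a connected manifold, dense in $Z$ and invariant under
$\SL(2,\Cp)$. Join a fixed point of $Z^\circ$ to an arbitrary one, lying over $\sigma$, by a smooth path.
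Normalizing determinants and identifying the flat bundles with $V$, we get a family as in (\ref{action}) with
fixed initial data. We continue it by gauge transformations until $A$ is harmonic. Proposition \ref{log} gives
$$\En(\sigma)\le c\log(2+\En(\sigma))+c_Z .$$
Hence $\En$ is bounded on $Z^\circ$.

By Proposition \ref{curv}, harmonic maps of bounded energy are uniformly Lipschitz. So representations of bounded
energy are conjugate into a compact subset of $\mathcal R$. By properness, $|\tr\sigma(\gamma)|$ attains its
supremum on $Z$ for each $\gamma$. All traces are thus constant on $Z$, and the irreducible representations
occurring in $Z$ are conjugate to each other. Finally, only finitely many components $Z$ meet the preimage of a
given compact subset of $\mathcal R$. \eop

Since $\En$ is locally bounded on the irreducible representations, the case $\hat E=E$ gives the Proposition of
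the introduction.

\section{Stability of the character}

We return to an arbitrary $M$ and put $\tau_\rho(\gamma)=\tr^2\rho(\gamma)$. The use of the algebraic reduction
below is inspired by the work of Cerveau, Lins Neto, Loray, Pereira and Touzet on foliations \cite{CL}.

\begin{prop}\label{count}
Fix a holomorphic $\PP^1$-bundle $P\to M$ and $\gamma\in\pi_1(M)$. As $\rho$ ranges over the homomorphisms
$\pi_1(M)\to\Aut\D$ with $P_\rho\simeq P$, the number $\tau_\rho(\gamma)$ takes at most countably many values.
\end{prop}
\pf We may pass to finite coverings, because $\tau_\rho(\gamma^n)$ is a nonconstant polynomial in
$\tau_\rho(\gamma)$. We also note that only countably many unitary or positive characters $\chi$ define the same
line bundle $L_\chi$. Indeed, let $f$ be a holomorphic function on $\widetilde M$ without zeros and with constant
multipliers. If these are unitary, $f$ is constant. If they are positive, then by the maximum principle they are
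determined by the class of $\arg f$ in $H^1(M,\Z)$.

\smallskip\noindent{\em Step 1: $M$ is a Riemann surface of genus $\ge2$.} On an unramified double covering all
$\rho$ lift to $\SL(2,\R)$. The resulting bundles $E$ with $\PP(E)\simeq P$ fall into finitely many isomorphism
classes. The irreducible lifts are covered by Proposition \ref{finite}. A reducible lift gives a flat line
subbundle of $E$ with unitary or real monodromy. Up to isomorphism $E$ has at most two line subbundles of degree
zero, so the preceding note applies.

\smallskip\noindent{\em Step 2: $\Gamma$ has a subgroup of index $\le2$ contained in a one parameter group.} Since
$\pi_1(M)$ has finitely many subgroups of index two, we may assume that the index is one. In the parabolic case
$\tau_\rho=4$. Otherwise $\ad P\simeq L_\chi\oplus\mathcal O\oplus L_\chi^{-1}$ with $\chi$ unitary or positive, and
$\tau_\rho=\chi+2+\chi^{-1}$. By the Krull--Schmidt theorem \cite{At} there are finitely many possibilities for $L_\chi$.

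For all remaining $\rho$, either $\Ad\rho$ is irreducible or $\Gamma$ is a non-abelian group of the form (\ref{affine}).
In both cases any nonzero subrepresentation of $\Ad\rho$ determines $\tau_\rho$: in dimension three its trace is
$\tau_\rho-1$, and in smaller dimension its determinant is $\chi$.

\smallskip\noindent{\em Step 3: algebraic reduction.} There are a smooth modification $X$ of $P\times_MP\times_MP$, a
projective manifold $B$, and a holomorphic surjection $a:X\to B$ with connected fibers, such that the field $K$ of
meromorphic functions on $X$ equals $a^*\Cp(B)$ (see \cite[\S3]{Ue}). We have $\pi_1(X)=\pi_1(M)$. The three
tautological sections trivialize the pull-back of $P$ meromorphically. Each $\rho$ therefore gives meromorphic
$1$-forms $\alpha^1,\alpha^2,\alpha^3$ on $X$, the components of its connection form, with
\begin{equation}\label{MC}
d\alpha^i=-\tfrac12\sum c^i_{kl}\,\alpha^k\wedge\alpha^l .
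\end{equation}
Here $c^i_{kl}$ are the structure constants of $\mathfrak{sl}_2$.

Let $W_0$ be the $K$-span of $dK$, and let $W$ be spanned by $W_0$ and the $\alpha^i$ for all $\rho$. By Cramer's rule,
forms independent over $K$ are independent at a general point. So $\dim_KW<\infty$, and $\Lambda^2W$ embeds into the
meromorphic $2$-forms. By a module we mean a finite dimensional $K$-vector space $Q$ with an additive map
$\delta:Q\to W\otimes_KQ$ satisfying the Leibniz rule. We have $dW\subset\Lambda^2W$ and $dW_0\subset\Lambda^2W_0$. Hence
$d$, followed by
$$\alpha\wedge\alpha'\mapsto\alpha\otimes[\alpha']-\alpha'\otimes[\alpha],$$
makes $W/W_0$ a module.

Let $Q_\rho$ be the module with basis $e^1,e^2,e^3$ and $\delta e^i=-\sum c^i_{kl}\alpha^k\otimes e^l$. This is the dual
of the adjoint connection. By (\ref{MC}), $e^i\mapsto[\alpha^i]$ is a homomorphism of modules $Q_\rho\to W/W_0$. If it is
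nonzero, some simple quotient of $Q_\rho$ is isomorphic to one of the finitely many composition factors of $W/W_0$.
Outside a proper analytic subset, the dual of this quotient is a flat bundle whose monodromy is a nonzero
subrepresentation of $\Ad\rho$. So these $\rho$ account for only finitely many functions $\tau_\rho$.

\smallskip\noindent{\em Step 4: descent to a curve.} It remains to treat those $\rho$ for which all $\alpha^i$ lie in $W_0$,
that is, are pull-backs of rational forms on $B$. Then $\rho$ is trivial on the fundamental group of a general fiber of
$a$. We may assume $\dim B>0$, since otherwise $\rho$ is trivial. Let $B^\circ$ be the Zariski open set of regular values
of $a$. The fibers over $B^\circ$ are isotopic, and $\pi_1(a^{-1}B^\circ)\to\pi_1(X)$ is onto. So $\rho$ induces, and is
determined by, a representation of $\pi_1(B^\circ)$. An isomorphism $P_\rho\to P_{\rho'}$ between two such bundles also
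descends to $B^\circ$, because holomorphic maps from the compact fibers to $\PSL(2,\Cp)$ are constant.

By the Lefschetz theorem there is a smooth connected curve $C_1\subset B$ such that
$\pi_1(C_1\cap B^\circ)\to\pi_1(B^\circ)$ is onto. Since $a$ is proper, for each $x\in C_1\setminus B^\circ$ there is a
holomorphic disc in $X$ which $a$ maps onto a neighborhood of $x$ in $C_1$ by $z\mapsto z^{n_x}$. Choose a ramified covering
$C\to C_1$ of genus $\ge2$ whose ramification indices over each such $x$ are divisible by $n_x$. Then $C\to B$ lifts locally
to $X$ near every point of $C$. These lifts show that the flat bundles and the isomorphisms pulled back from $B^\circ$ extend
to all of $C$. The curve $C$ does not depend on $\rho$, and the loops in the preimage of $B^\circ$ generate a subgroup of
finite index in $\pi_1(B^\circ)$. Step 1 now completes the proof. \eop

\begin{prop}\label{stable}
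Let $\nabla$ be the flat connection of $P=P_\rho$, and let $S$ be a sufficiently $\C^1$ small displacement of $\del D$. Then
one of the following holds:
\begin{enumerate}
\item $\Gamma$ is finite and $\nabla_S=\nabla$.
\item There are a homomorphism $\rho':\pi_1(M)\to\Aut\D$ with $\tau_{\rho'}=\tau_\rho$ and an isomorphism $P_{\rho'}\to P$
which maps $\del D_{\rho'}$ onto $S$. Moreover $\rho'\to\rho$ as $S\to\del D$.
\end{enumerate}
\end{prop}
\pf A horizontal lift is quadratic in the fiber coordinate, so a connection is determined by its horizontal spaces at three
points of each fiber. Along $S$ the horizontal spaces of $\nabla_S$ are the complex tangent spaces of $S$. Hence $\nabla_S$ is
close to $\nabla$. If its monodromy is finite, then $\nabla_S=\nabla$ for small $S$, because by Remark \ref{unitary} there is
at most one such connection.

Otherwise, by Proposition \ref{flat}, $S_{x_0}=k(\del\D)$ with $k\in\PSL(2,\Cp)$ close to the identity. Conjugating the
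monodromy of $\nabla_S$ by $k^{-1}$ gives a representation $\rho'$ which is close to $\rho$. It preserves $\del\D$, and hence
$\D$. The flat holomorphic connections on $P$ form an algebraic subset of a finite dimensional affine space, on which the
monodromy depends holomorphically. So the pairs consisting of such a connection and an element $k$ whose inverse conjugates its
monodromy into $\Aut\D$ form a real analytic set. This set is locally connected. On a connected neighborhood of
$(\nabla,\mathrm{id})$ each $\tau_{\rho'}(\gamma)$ is continuous and, by Proposition \ref{count}, takes countably many values.
So it is constant. \eop

\section{Proof of the rigidity criterion}

The implication 2) $\Rightarrow$ 1) of Theorem \ref{main} is trivial.

\medskip\noindent{\em Proof of 3) $\Rightarrow$ 2) and of the last assertion.} Let $S$ be a $\C^1$ small displacement. Suppose
first that $\Gamma$ fixes a point of $\D$, say $0$, and that $\nabla_S=\nabla$. Then $S$ is the union of the horizontal leaves
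through a $\Gamma$-invariant curve which is $\C^1$ close to the unit circle. The fiberwise map $\zeta\mapsto\zeta/|\zeta|$ is a CR
isomorphism $S\to\del D$. If $\Gamma$ is infinite, the curve is a circle $|\zeta|=r$, and the map is the restriction of a bundle
automorphism.

In particular this settles case 1) of Proposition \ref{stable}. So let $\rho'$ be as in case 2), with image $\Gamma'$. If $\rho'$
is conjugate to $\rho$ by a M\"obius transformation preserving $\del\D$, then $S$ is the image of $\del D$ under a bundle
automorphism, and we are done. We shall use the following fact \cite{HP}: if two $\PSL(2,\Cp)$-representations have the same
squared traces and one of them has no fixed point in $\PP^1$, then they are conjugate.

\smallskip
Assume that $\Gamma$ has no fixed point in $\overline\D$, and hence none in $\PP^1$. Then $\rho'=k\rho k^{-1}$ for some
$k\in\PSL(2,\Cp)$, and $\Gamma$ preserves the discs $\D$ and $k^{-1}\D$. If their boundaries were different, $\Gamma$ would fix
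their intersection points or, if they are disjoint, the limit points of their pencil. So $k$ preserves $\del\D$.

\smallskip
Assume next that $\Gamma$ is nontrivial and fixes a point of $\D$. Then $\Gamma'$ contains an elliptic element and no hyperbolic
one, so it also fixes a point of $\D$. By Remark \ref{unitary}, $\nabla_S=\nabla$, and this case was treated above.

\smallskip
Assume finally that $\Gamma$ fixes a point of $\del\D$. Then $\Gamma'$ has a fixed point in $\PP^1$ and no elliptic element, so it
fixes some $p'\in\del\D$. By compactness $p'$ is close to a fixed point $p$ of $\Gamma$. Write $\rho$ and $\rho'$ in the form
(\ref{affine}) at $p$ and $p'$, with $(\chi',b')$ close to $(\chi,b)$. We have $\chi'+\chi'^{-1}=\chi+\chi^{-1}$, so
$\chi'=\chi^{\pm1}$ by the linear independence of characters. Closeness gives $\chi'=\chi$.

Lift $\rho$ to triangular matrices in $\SL(2,\R)$ with positive diagonal. The connection $\nabla_S$ lifts to a nearby flat
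connection on the same vector bundle, whose monodromy is the corresponding lift of $\rho'$. Twisting by $\chi^{-1/2}$, we obtain a
holomorphic isomorphism $F_{b'}\to F_b$. Here $F_b$ is the bundle whose sections are the pairs $(w,s)$ satisfying (\ref{sw}). It is
the extension
$$0\to\mathcal O\to F_b\to L_\chi^{-1}\to0$$
with class $j(b)$, up to a sign convention. We claim that $j(b')\in\Cp j(b)$.

If $j(b)=0$, then $h^0(F_{b'}\otimes L_\chi)=h^0(L_\chi)+1$. So $H^0(F_{b'}\otimes L_\chi)\to H^0(\mathcal O)$ is onto, and
$j(b')=0$. If $j(b)\ne0$, let $(w,s)$ be the image of the section $(1,0)$ of $F_{b'}$. The function $s$ has a zero, since otherwise
$w/s$ would split the extension. By Proposition \ref{zeros}, $s\equiv0$. So the isomorphism preserves $\mathcal O$ and acts by
constants on the subbundle and on the quotient. This proves the claim.

Condition 3) now gives $b'\in\R b$. If $b\neq0$, then $b'\ne0$ by closeness. So $\rho'$ is conjugate to $\rho$ by a real affine map,
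which preserves $\del\D$.

\medskip\noindent{\em Proof of 1) $\Rightarrow$ 3).} Suppose that at some fixed point there is a class $c\notin\R b$ with
$j(c)=\lambda j(b)$, $\lambda\in\Cp$. Then there is a holomorphic function $f$ on $\widetilde M$ with
$f\circ\gamma=\chi(\gamma)f+c(\gamma)-\lambda b(\gamma)$. For small real $t$ let $\rho_t$ be given by $(\chi,b+tc)$. The map
$\zeta\mapsto(1+t\lambda)\zeta+tf(x)$ is an isomorphism $P\to P_{\rho_t}$. Hence
\begin{equation}\label{family}
S_t=\big\{\im\big((1+t\lambda)\zeta+tf(x)\big)=0\big\}\cup\{\zeta=\infty\}\ \simeq\ \del D_{\rho_t}
\end{equation}
is a real analytic family of displacements of $S_0=\del D$. We show that a leaf preserving homeomorphism $S_t\to S_0$ exists for at
most countably many $t$.

If the class $b+tc$ is nonzero, the image of $\rho_t$ contains a nontrivial translation, so $\zeta=\infty$ is the only compact leaf
of $S_t$. If $b=0$, then $S_0$ has a second compact leaf, and we are done.

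Let $b\ne0$. A leaf preserving homeomorphism $S_t\to S_0$ preserves the complement of the compact leaf. Lifting it to the universal
covering $\widetilde M\times\R$ of this complement, we get an automorphism $\nu$ of $\pi_1(M)$ and a homeomorphism of $\R$ which
conjugates $\rho_t$ to $\rho\circ\nu$. There are only countably many $\nu$. If uncountably many $t$ occurred, then $\rho_{t_1}$ and
$\rho_{t_2}$ would be conjugate by a homeomorphism $h$ of $\R$ for some $t_1\ne t_2$.

If $\chi=1$, the homomorphisms $b+t_1c$ and $\pm(b+t_2c)$ then have the same sign everywhere, so they are proportional. If
$\chi\neq1$, the commutator subgroup acts by a dense group of translations in both representations. So $h$ maps Lebesgue measure to
a multiple of itself and is affine, and again the two classes are proportional. This contradicts the linear independence of $b$ and
$c$. The Theorem is proved.

\medskip\noindent{\em Proof of Corollary \ref{cor}.} In a), condition 3) is empty. In b), we have $\chi=1$ and $b\ne0$, and $j$ is a
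real isomorphism by Hodge theory. So $j^{-1}(\Cp j(b))$ has dimension two.

For c), let $g$ be the genus and $K_C$ the canonical bundle. If $\chi\ne1$, then $H^1(\R_\chi)$ has dimension $2g-2$. The map $j$
takes values in the kernel of $d:H^1(L_\chi)\to H^1(K_C\otimes L_\chi)$. Since $H^2(\Cp_\chi)=0$, the map $d$ is onto, and its kernel
has complex dimension $g-1$ by Riemann--Roch. Thus, for every $\chi$, $j$ maps into a complex vector space of the same real dimension
as its source. So $j^{-1}(\Cp j(b))$ has dimension at least two if $j(b)\ne0$. This gives the stated equivalence.

For the example, take the tori $(\Cp\setminus\{0\})/\langle\zeta\mapsto2\zeta\rangle$ and
$(\Cp\setminus\{1\})/\langle\zeta\mapsto2\zeta-1\rangle$. Slit both along the same short segment near $i$ and glue them crosswise. On
the universal covering of the resulting surface of genus two, $\zeta$ continues to a holomorphic function $f$ with
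$f\circ\gamma=\chi(\gamma)f+c(\gamma)$, where $\chi(\gamma)\in2^{\Z}$ and $c(\gamma)\in\R$. So $j(c)=0$. The class $c$ is nonzero
because the two dilations have different centers. Hence 3) fails for $\rho(\gamma)\zeta=\chi(\gamma)\zeta$. \hfill Q.E.D.

\begin{rem}\label{example}
The failure of rigidity for parabolic groups can be checked directly. On a compact Riemann surface of positive genus, let $f$ be a
nonconstant abelian integral of the first kind whose periods $p_\gamma$ have integer real parts. Let
$\rho(\gamma)\zeta=\zeta+\re p_\gamma$. Then (\ref{family}) is the closure of $\{\im\zeta+t\re(\zeta-f)=0\}$, and its holonomy consists
of the translations by $\re p_\gamma+t\im p_\gamma$. For $t=0$ no leaf is dense. For all but countably many $t$, every noncompact leaf
is dense.
\end{rem}

\end{document}
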